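\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{esint}
\usepackage{dsfont}
\usepackage[a4paper,top=2.5cm,bottom=2cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[teo]{Definition}

\numberwithin{equation}{section}

\newcommand{\de}{\,\mathrm d}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\one}{\mathds 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The grasshopper problem for short jumps and cogwheels}
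\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The grasshopper problem asks for the lawn of given area that is most likely to retain a random jump of length $d$. We determine the optimal probability up to $o(d^3)$, in the plane and on the sphere, in terms of a variational problem for the boundary of the lawn. On the sphere we solve this problem for $d=2\pi/n$: optimal lawns are asymptotic to cogwheels whose $n$ teeth are pointed arches, and the optimal probability is $1-d/\pi+5d^3/(96\pi)+o(d^3)$. This gives an asymptotically sharp Bell inequality for Bloch sphere colourings. In the plane we show that optimal lawns develop teeth of spacing $d$ and of height comparable to $d$, which is an asymptotic form of the cogwheel hypothesis of Goulko and Kent.
\end{abstract}

\tableofcontents

\section{Introduction}

This work concerns a nonlocal isoperimetric problem whose solutions are not round. A grasshopper starts at a uniformly distributed point of a measurable set $L$, the lawn, and jumps a distance $d$ in a uniformly distributed direction. Let $p_d(L)$ be the probability that it lands in $L$. The grasshopper problem asks for the supremum $p^*(d)$ of $p_d(L)$ at fixed area, and for the shape of the best lawns. It has two standard versions: lawns of area $1$ in the plane, and lawns of area $2\pi$ on the unit sphere.

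The spherical version arose in the work of Kent and Pital\'ua-Garc\'ia~\cite{KP14} on Bell inequalities. There the lawns are \emph{antipodal}, that is, they contain exactly one point of almost every antipodal pair. For such lawns and $d<\pi/2$ they proved
\begin{equation}\label{KP}
p_d(L)\le 1-\frac1{\lceil\pi/d\rceil}=1-\frac d\pi+O(d^2),
\end{equation}
while the hemisphere gives $1-d/\pi$. Chistikov, Goulko, Kent and Paterson~\cite{CGKP20} showed that the hemisphere can be beaten whenever $\pi/d$ is not an integer. The planar version is due to Goulko and Kent~\cite{GK17}, who proved that the disc is never optimal. Their simulations led to the hypothesis that, for $d<\pi^{-1/2}$, the optimal lawn resembles a cogwheel with about $\pi/\arcsin(\sqrt\pi d/2)$ teeth. A perturbative explanation of this loss of symmetry is given in \cite{LKCKG24}. To our knowledge, the cogwheel shape of optimal lawns had not been proved in any regime, and the size of their advantage over round lawns was not known.

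In Sections~\ref{sec:jumps} and~\ref{sec:asymptotics}, we treat both versions as $d\to0$. We rescale so that the jump has length $1$. The ambient surface $\Sigma$ and the round lawn $B$ are then as follows:
\begin{equation*}
\begin{array}{llll}
\kappa=1: & \Sigma\text{ is the plane}, & B\text{ is a disc of radius }R, & R=1/(\sqrt\pi d);\\
\kappa=0: & \Sigma\text{ is the sphere of radius }R, & B\text{ is a hemisphere}, & R=1/d.
\end{array}
\end{equation*}
We use as coordinates the signed distance $y$ from $\partial B$, negative in $B$, and the angle $\alpha$ around the centre of $B$. We call $y$ the height. Writing $\sigma_z$ for the uniform probability on the circle of radius $1$ about $z\in\Sigma$, we set
\begin{equation*}
\PP(E)=\int_E\sigma_z(E^{\mathsf c})\de z .
\end{equation*}
The retention probability is $1-\PP(E)/|E|$, so we have to minimize $\PP(E)$ subject to $|E|=|B|$. Throughout, $n$ is an integer nearest to $2\pi R$, and
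\begin{equation*}
\beta_n=\frac{2\pi}n,\qquad \tau_R=R-\frac n{2\pi}\in I=\Big[-\frac1{4\pi},\frac1{4\pi}\Big].
\end{equation*}
We let $\T=(\R/2\pi\Z)\times(\R/\Z)$, with variables $(s,x)$, and we write $\av{\cdot}$ for the mean over $\T$.

\begin{defn}[Profile]
Let $\tau\in I$. A \emph{$\tau$-profile} is a continuous function $h\colon\T\to\R$ with $\av h=0$ such that
\begin{equation}\label{modulus}
|h(s,x+a)-h(s,x)|\le\sqrt{2a-a^2}\qquad\text{for }0\le a\le1,
\end{equation}
and such that the distribution $g=\partial_sh-\partial_x(\tau h+\kappa h^2/2)$ belongs to $L^2(\T)$. We set
\begin{equation*}
\EE(h)=\av{h^2}-\av{g^2},\qquad \Lambda_\kappa(\tau)=\sup\{\EE(h):h\text{ is a $\tau$-profile}\}.
\end{equation*}
The \emph{cogwheel} with profile $h$ is the set $W_n(h)=\{y<h(\alpha,\alpha/\beta_n)\}$.
\end{defn}

Here $x$ is the position within one tooth, and $s$ allows the teeth to vary slowly along the boundary. By periodicity, it is enough to check \eqref{modulus} for $a\le1/2$. Our main result is the following.

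\begin{teo}\label{main}
The function $\Lambda_\kappa$ is finite and continuous on $I$, the supremum defining it is attained, and
\begin{equation}\label{expansion}
\inf_{|E|=|B|}\PP(E)=\PP(B)-\frac{\Lambda_\kappa(\tau_R)+o(1)}R\qquad\text{as }R\to+\infty.
\end{equation}
Moreover, let $R\to+\infty$ along a sequence with $\tau_R\to\tau$, and let $E_R$ attain the infimum up to $o(1/R)$. Then, along a subsequence and after isometries,
\begin{equation*}
|E_R\,\triangle\,W_n(h)|=o(R)
\end{equation*}
for some $\tau$-profile $h$ with $\EE(h)=\Lambda_\kappa(\tau)$ and $\av{he^{is}}=0$.
\end{teo}

No regularity, connectedness or symmetry is assumed of the lawns. The leading term $\PP(B)\sim2R$ is governed by the classical perimeter, as in the theory of Bourgain, Brezis and Mironescu~\cite{BBM01} and D\'avila~\cite{Dav02}. The teeth appear only two orders later. To reach that order we use the calibration of nonlocal perimeters of Cabr\'e~\cite{Cab20} and Pagliari~\cite{Pag20}. It reduces $\PP$ to a count of the jumps that leave the lawn while moving towards its centre. We then concatenate such jumps. Chains of two jumps produce the constraint \eqref{modulus}, and chains of about $R$ jumps produce the term $\av{g^2}$.

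In Section~\ref{sec:cogs}, we study the limit problem, and we state the consequences in the original units. Let $h_*$ be the odd $1$-periodic function determined by
\begin{equation*}
h_*(x)=h_*(\tfrac12-x)=\sqrt{x(1-x)}\qquad\text{for }0\le x\le\tfrac14 .
\end{equation*}
Its graph is a chain of equilateral pointed arches, made of circular arcs of radius $1/2$.

\begin{teo}\label{sphere}
On the unit sphere, as $d\to0$,
\begin{equation*}
p^*(d)=1-\frac d\pi+\frac{\Lambda_0(\tau_R)}{2\pi}\,d^3+o(d^3).
\end{equation*}
We have $\Lambda_0(\tau)\le5/48$, with equality if and only if $\tau=0$. If $d=2\pi/n$ and the lawns $L_n$ satisfy $p_d(L_n)\ge p^*(d)-o(d^3)$, then, after rotations, $L_n$ differs by a set of area $o(d)$ from the cogwheel
\begin{equation*}
\{\text{latitude}<d\,h_*(\text{longitude}/d)\}.
\end{equation*}
\end{teo}

In particular, the coefficient of $d^3$ oscillates and has no limit. For odd $n$ the optimal cogwheel is antipodal, so the error term in \eqref{KP} can be replaced by a sharp one.

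\begin{cor}\label{bell}
With the supremum taken over antipodal lawns,
\begin{equation*}
\limsup_{d\to0}\ d^{-3}\Big(\sup_Lp_d(L)-1+\frac d\pi\Big)=\frac5{96\pi}.
\end{equation*}
\end{cor}

In the setting of \cite{KP14}, this supremum is the largest probability of opposite outcomes for two random axes at angle $d$, among local hidden variable models that are perfectly anticorrelated on equal axes.

In the plane, $g$ is the Burgers operator applied to $\tau+h$, and we obtain the following.

\begin{teo}\label{plane}
In the plane, as $d\to0$,
\begin{equation*}
p^*(d)=1-\frac{2d}{\sqrt\pi}+\sqrt\pi\Big(\frac1{12}+\Lambda_1(\tau_R)\Big)d^3+o(d^3),
\end{equation*}
while the disc has the same expansion with $0$ in place of $\Lambda_1$. For all $\tau\in I$,
\begin{equation}\label{planebounds}
\frac9{512}<\frac1{48}-\Big(1-\frac{64}{13\pi^2}\Big)\tau^2\le\Lambda_1(\tau)\le\frac9{128}.
\end{equation}
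Every optimal profile depends on $x$, and its least period in $x$ is exactly $1$.
\end{teo}

Together with Theorem~\ref{main}, this shows that optimal planar lawns are asymptotic to cogwheels with teeth of height comparable to $d$ and angular spacing $2\pi/n$. Here $n$ is within $1/2+O(d)$ of the number $\pi/\arcsin(\sqrt\pi d/2)$ predicted in \cite{GK17}.

Our results are asymptotic, and they do not identify the optimal lawn for a fixed $d$. In the plane we do not compute $\Lambda_1$, and we do not exclude a slow variation of the teeth along the boundary.

Last, in the appendix, we prove the facts about the Burgers operator that the planar case requires.

\section{Nonlocal perimeter and descending jumps}\label{sec:jumps}

From now on $R\to+\infty$ along a sequence with $\tau_R\to\tau$. All sets depend on $R$, the symbol $o(1)$ refers to this limit, and $c,C$ are positive constants independent of $R$.

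We start with some elementary geometry. The measure $\de z\,\sigma_z(\mathrm dz')$ on jumps is symmetric in $z$ and $z'$, so $\PP(E)=\PP(E^{\mathsf c})$. In the plane, the endpoint of two consecutive independent jumps has density $(\pi^2r\sqrt{4-r^2})^{-1}$ at distance $r<2$ from the starting point. This is bounded below by a positive constant, and the same is true on large spheres.

The area element is $S(y)\de y\de\alpha$, where $S(y)=R+y$ in the plane and $S(y)=R\cos(y/R)$ on the sphere. Let $|y|,|y'|\le R/2$ and $\Delta=|y-y'|<1$. A jump between the heights $y$ and $y'$ changes $\alpha$ by $\pm\theta(y,y')$, where, in the two cases,
\begin{equation*}
\sin^2\frac\theta2=\frac{1-\Delta^2}{4S(y)S(y')},\qquad
\sin^2\frac\theta2=\frac{R^2\sin\frac{1+\Delta}{2R}\sin\frac{1-\Delta}{2R}}{S(y)S(y')}.
\end{equation*}
In both cases,
\begin{equation}\label{theta}
\theta(y,y')=\frac{\sqrt{1-\Delta^2}}{S((y+y')/2)}+O(R^{-3}).
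\end{equation}
By the law of sines, the measure on jumps is, for each of the two signs,
\begin{equation}\label{jumpmeasure}
\frac{\de y\de y'\de\alpha}{2\pi\sin\theta(y,y')}.
\end{equation}

We first show that a good lawn can be confined to a thin band. We write $\iota(v)=\min\{v,\sqrt v\}$, and $D_r(z)$ for the disc of radius $r$ about $z$.

\begin{lemma}\label{basic}
Let $|A|\le|B|$ and $1\le r\le\pi R$. Then
\begin{equation}\label{basic1}
\int_\Sigma\fint_{D_r(z)}|\one_A(z)-\one_A(z')|\de z'\de z\le Cr\,\PP(A),\qquad \PP(A)\ge c\,\iota(|A|).
\end{equation}
\end{lemma}

\begin{proof}
Let $\PP_t$ be the analogue of $\PP(A)$ for jumps of length $t$. Subdividing a geodesic gives $\PP_{kt}\le k\PP_t$ for integers $k\ge1$. The lower bound for the density of two jumps gives $\int_0^1t\PP_t\de t\le C\PP(A)$. With $k=\lceil r\rceil$, we get $\int_0^rt\PP_t\de t\le Ck^3\PP(A)$, which yields the first inequality. For the second, take the least $r\ge1$ with $|D_r|\ge2|A|$. The left-hand side of the first inequality is then at least $|A|$.
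\end{proof}

We say that $F$ is \emph{confined} if $\{y\le-\epsilon R\}\subset F\subset\{y<\epsilon R\}$ for some $\epsilon=o(1)$. We refer to $\{|y|<\epsilon R\}$ as the band.

\begin{lemma}\label{confine}
Suppose that $|E|=|B|$ and $\PP(E)\le\PP(B)+O(1/R)$. After an isometry, there is a confined set $F$ such that $v=|E\triangle F|=o(R^2)$ and
\begin{equation}\label{confine1}
\PP(F)\le\PP(E)-c\,\iota(v)+R^{-2},\qquad \iint_FS(y)^2e^{i\alpha}\de y\de\alpha=0.
\end{equation}
\end{lemma}

\begin{proof}
A direct computation gives
\begin{equation}\label{round}
\PP(B)=2R^2\arcsin\frac1{2R}+\sqrt{R^2-\tfrac14}=2R-\frac1{12R}+O(R^{-3}),\qquad \PP(B)=2R,
\end{equation}
in the plane and on the sphere respectively.

Let $\ell=\sqrt R$. Let $u$ be the average of the copies of $\one_E$ under translations by at most $\ell$, or rotations by at most $\ell/R$, against a smooth bump at that scale. The averaging kernel has integral $1$ and range $\ell$, it is $O(\ell^{-2})$, and its second derivatives are $O(\ell^{-4})$. By \eqref{basic1},
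\begin{equation*}
\|u-\one_E\|_1\le C\ell R=o(R^2),\qquad\|\nabla^2u\|_1\le CR/\ell=o(R).
\end{equation*}
Taylor's formula along the jump and convexity give
\begin{equation*}
\frac2\pi\|\nabla u\|_1\le\iint|u(z)-u(z')|\,\sigma_z(\mathrm dz')\de z+\|\nabla^2u\|_1\le2\PP(E)+o(R)\le4R+o(R).
\end{equation*}
By the coarea formula, some superlevel set of $u$ has perimeter at most $2\pi R+o(R)$ and differs from $E$ by area $o(R^2)$. A set whose isoperimetric deficit tends to zero is asymptotically round in measure. This follows from \cite{FMP08} in the plane and from compactness on the sphere. Hence, after an isometry, $v_0=|E\triangle B|=o(R^2)$.

Next we truncate. For $t\ge0$, let $A_t=E\cap\{y>t\}$ and $V(t)=|A_t|$. The jumps from $A_t$ to $E\setminus A_t$ have measure at most $V(t)-V(t+1)$. So \eqref{basic1} gives
\begin{equation*}
\PP(E\setminus A_t)\le\PP(E)-c\,\iota(V(t))+2\big(V(t)-V(t+1)\big).
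\end{equation*}
As long as $V(t)-V(t+1)>\frac c4\iota(V(t))$, the quantity $\sqrt V$ drops by a fixed amount at each step while $V\ge1$, and afterwards $V$ decays geometrically. Thus, for some integer $t\le C(\sqrt{v_0}+\log R)=o(R)$, either this inequality fails or $V(t)\le R^{-3}$. In both cases,
\begin{equation*}
\PP(E\setminus A_t)\le\PP(E)-\tfrac c2\iota(V(t))+2R^{-3}.
\end{equation*}
The same argument for the complement fills all holes below a height $-o(R)$. Since $\iota$ is subadditive, the resulting set $F$ satisfies the inequality in \eqref{confine1}.

Finally, we move the centre of $B$ to the barycentre of $F$, projected radially in the spherical case. This displaces it by $o(R)$ and gives the identity in \eqref{confine1}.
\end{proof}

For the rest of the section, $F$ is a confined set. We regard $\one_F$ as a function of $(y,\alpha)\in\R\times\R/2\pi\Z$, equal to $1$ below the band and to $0$ above it. We define
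\begin{equation*}
\delta(y,y',\beta)=\big|\{\alpha:(y,\alpha)\in F,\ (y',\alpha+\beta)\notin F\}\big|.
\end{equation*}
For $y>y'$ this vanishes unless both heights lie in the band. It satisfies
\begin{equation}\label{triangle}
\delta(y,y'',\beta+\beta')\le\delta(y,y',\beta)+\delta(y',y'',\beta').
\end{equation}
A \emph{descending exit} is a jump from $F$ to $F^{\mathsf c}$ that lowers the height. With $w=\one_F-\one_{\{y<0\}}$, we set
\begin{equation*}
X=\sum_\pm\iint_{0<y-y'<1}\frac R{\sin\theta}\,\delta(y,y',\pm\theta)\de y\de y',\qquad M=\iint yw\de y\de\alpha .
\end{equation*}
By \eqref{jumpmeasure}, the descending exits have measure $X/(2\pi R)$. Notice also that $yw\ge0$.

\begin{lemma}\label{calibration}
We have
\begin{equation*}
\pi R\big(\PP(F)-\PP(B)\big)=X-(1+o(1))M+O\big(\big||F|-|B|\big|\big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $H(z)=\int{\rm sgn}(y'-y)\,\sigma_z(\mathrm dz')$, which depends only on the height $y$ of $z$. In $\int_FH$ the jumps from $F$ to $F$ cancel by antisymmetry. Therefore $\int_FH=\PP(F)-X/(\pi R)$, and in particular $\int_BH=\PP(B)$. In the band we have, in the two cases,
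\begin{equation*}
H(y)=\frac2\pi\arcsin\frac1{2(R+y)},\qquad H(y)=-\frac2\pi\arcsin\Big(\tan\frac1{2R}\tan\frac yR\Big).
\end{equation*}
Thus $H(0)=O(1/R)$ and $H'=-(1+o(1))/(\pi R^2)$. Inserting this into $\int_FH-\int_BH=\iint HwS\de y\de\alpha$ gives the claim.
\end{proof}

We now estimate chains of jumps, starting with short ones. Let
\begin{equation*}
\omega(a,t)=\int\delta(y,y-t,a\beta_n)\de y,\qquad \Omega=\{(a,t):t>0,\ 2|a|<a^2+t^2<4\}.
\end{equation*}
Let $\Omega^*$ be the open set of all sums of two or more points of $\Omega$. It contains the positive $t$-axis. It also contains $[-2,2]\times\{40\}$, since $(a/40,1)\in\Omega$ for $|a|\le2$.

\begin{lemma}\label{short}
For compact sets $K\subset\Omega$ and $K^*\subset\Omega^*$, and for large $R$,
\begin{equation*}
\iint_K\omega\de a\de t\le C_K\frac X{R^2},\qquad\sup_{K^*}\omega\le C_{K^*}\frac X{R^2}.
\end{equation*}
\end{lemma}

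\begin{proof}
A planar vector $e=(a,-t)$ with $0<|e|<2$ is the sum of the two unit vectors
\begin{equation*}
\frac e2\pm\sqrt{1-\frac{|e|^2}4}\,\frac{e^\perp}{|e|}.
\end{equation*}
Both point strictly downwards exactly when $t>0$ and $t^2|e|^2>(4-|e|^2)a^2$, that is, when $(a,t)\in\Omega$. In the coordinates $(\alpha/\beta_n,y)$, the metric near the band tends uniformly to the Euclidean one. So, for large $R$, two consecutive jumps with total displacement $(a,-t)$, where $(a,t)\in K$, are both descending. If they start in $F$ and end outside $F$, one of them is a descending exit. The lower bound for the density of two jumps now gives $cR\iint_K\omega\le X/(\pi R)$.

By \eqref{triangle}, $\omega$ is subadditive. The second estimate follows from the first by averaging $\omega(e_1+\dots+e_j)\le\omega(e_1)+\dots+\omega(e_j)$ over small perturbations of $e_1,\dots,e_j\in\Omega$ with fixed sum.
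\end{proof}

For long chains, let $y>y'$ lie in the band and let $k$ be an integer with $t_0R\le k\le2R$, where $t_0>0$ is fixed. We set $y_j=y-j(y-y')/k$. By \eqref{theta}, the angle travelled in $k$ equal descents is
\begin{equation}\label{Theta}
\Theta_k(y,y')=\sum_{j=0}^{k-1}\theta(y_j,y_{j+1})=\sqrt{k^2-(y-y')^2}\fint_{y'}^y\frac{\mathrm dr}{S(r)}+O(R^{-2}).
\end{equation}

\begin{lemma}\label{long}
Uniformly for such $k$,
\begin{equation}\label{long1}
\sum_\pm\iint_{y>y'}\delta(y,y',\pm\Theta_k)\de y\de y'\le(1+o(1))\frac{k^2}{R^2}X.
\end{equation}
Moreover, for fixed $0<a<b\le\pi/2$,
\begin{equation}\label{long2}
\sum_\pm\fint_a^b\iint_{y-y'>40}\delta(y,y',\pm\beta)\de y\de y'\de\beta\le(1+o(1))X\fint_a^b\beta^2\de\beta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{triangle}, $\delta(y,y',\pm\Theta_k)$ is at most the sum of the $k$ terms $\delta(y_j,y_{j+1},\pm\theta)$. Each map $(y,y')\mapsto(y_j,y_{j+1})$ has determinant $1/k$, and $\sin\theta\le(1+o(1))/R$ in the band. This proves \eqref{long1}.

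For \eqref{long2}, write $y'=y''-40$. Only pairs $y>y''$ in the band contribute. By \eqref{Theta}, the intervals $[\Theta_k(y,y''),\Theta_{k+1}(y,y'')]$ with $(a-o(1))R\le k\le(b+o(1))R$ cover $[a,b]$, and they have length $(1+o(1))/R\le2\beta_n$. For $\beta$ in the $k$-th interval,
\begin{equation*}
\delta(y,y',\pm\beta)\le\delta(y,y'',\pm\Theta_k)+\delta\big(y'',y''-40,\pm(\beta-\Theta_k)\big).
\end{equation*}
We integrate in $\beta$, $y''$ and $y$, and we sum over $k$. By \eqref{long1}, the first terms give $(1+o(1))X\int_a^b\beta^2\de\beta$. By Lemma~\ref{short}, the second terms give at most $C\epsilon R\sup_{|a'|\le2}\omega(a',40)\le CX/R$.
\end{proof}

\section{Asymptotics of optimal lawns}\label{sec:asymptotics}

In the next two propositions, $E$ and $F$ are as in Lemma~\ref{confine}. We first show that the boundary of $F$ stays at bounded height in the quadratic mean.

\begin{prop}\label{bounds}
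The quantities $X$, $M$ and $Rv$ are bounded, and
\begin{equation}\label{lower}
\pi R\big(\PP(E)-\PP(B)\big)\ge X-M-o(1).
\end{equation}
Moreover,
\begin{equation}\label{tail}
\lim_{K\to+\infty}\limsup_{R\to+\infty}\iint_{|y|>K}yw\de y\de\alpha=0.
\end{equation}
\end{prop}

\begin{proof}
Let $f(\alpha)=\int w\de y$ and $m(\alpha)=\int yw\de y$. Since $w$ has the sign of $y$ and $|w|\le1$,
\begin{equation*}
f^2\le2m,\qquad\int|w|\de y\le2\sqrt m .
\end{equation*}
Substituting $\one_F=\one_{\{y<0\}}+w$ in the definition of $\delta$ and expanding, we find
\begin{equation}\label{quadratic}
\sum_\pm\iint_{y>y'}\delta(y,y',\pm\beta)\de y\de y'=2M-\int f(\alpha)f(\alpha+\beta)\de\alpha .
\end{equation}
For $y>y'$ we have $\delta(y,y',\beta)\le\int(|w(y,\alpha)|+|w(y',\alpha)|)\de\alpha$. Hence the region $y-y'\le40$ contributes at most $C\sqrt M$ to the left-hand side.

We average \eqref{quadratic} over $\beta\in[\pi/20,\pi/2]$. The mean of $\beta^2$ is $1.11\pi^2/12<0.92$. The mean of $\cos j\beta$ is
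\begin{equation*}
\frac{\sin(j\pi/2)-\sin(j\pi/20)}{0.45\,\pi j},
\end{equation*}
which is negative for $j=2,3$ and less than $2/5$ for $j\ge4$. For the remaining frequencies we use
\begin{equation*}
\Big|\iint wS\de y\de\alpha\Big|\le v,\qquad\iint wS^2e^{i\alpha}\de y\de\alpha=0,\qquad|S(y)-R|\le|y|.
\end{equation*}
These bound the Fourier coefficients of $f$ by
\begin{equation}\label{lowmodes}
|\hat f(j)|\le C(M+v)/R\qquad\text{for }|j|\le1.
\end{equation}
Since $M\le2\pi\epsilon^2R^2$, we have $M^2/R^2=o(M)$. Plancherel's identity, the bound $\int f^2\le2M$ and \eqref{long2} now yield
\begin{equation*}
\Big(\frac65-o(1)\Big)M\le X+C\sqrt M+C\frac{v^2}{R^2}.
\end{equation*}
On the other hand, Lemmas~\ref{confine} and~\ref{calibration} give
\begin{equation*}
O(1)\ge\pi R\big(\PP(E)-\PP(B)\big)\ge X-(1+o(1))M+cR\,\iota(v)-Cv-o(1).
\end{equation*}
As $v=o(R^2)$, both $v$ and $v^2/R^2$ are $o(R\,\iota(v))$. Combining the two displays, we see that $M$ and $R\,\iota(v)$ are bounded, and then so is $X$. The second display then gives \eqref{lower}.

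For \eqref{tail}, let $\mu(y)=\int\one_F(y,\alpha)\de\alpha$ and fix a small $b>0$. We have
\begin{equation*}
\fint_{b/2}^b\delta(y,y',\beta)\de\beta\ge\mu(y)\Big(1-\frac{2\mu(y')}b\Big),\qquad\int_{y/4}^{y/2}\mu(y')\de y'\le\frac{4M}y\quad\text{for }y>0.
\end{equation*}
We use \eqref{long2} on the region $y>K$, $y/4<y'<y/2$. If $K\ge80$ and $K^2\ge64M/b$, we obtain
\begin{equation*}
\frac18\int_K^{+\infty}y\mu(y)\de y\le\int_K^{+\infty}\mu(y)\Big(\frac y4-\frac{8M}{by}\Big)\de y\le Cb^2.
\end{equation*}
The same argument applies to $F^{\mathsf c}$ at negative heights. Since $b$ is arbitrary, \eqref{tail} follows.
\end{proof}

To separate the scale of the teeth from that of the lawn, we use periodic unfolding in the sense of \cite{CDG02}. For $s\in\R/2\pi\Z$ and $x,y\in\R$, set
\begin{equation*}
\chi_R(s,x,y)=\one_F\big(y,\ \beta_n(\lfloor s/\beta_n\rfloor+x)\big).
\end{equation*}
When $x$ ranges over an interval of length $1$, the angle in this formula carries $\mathrm ds\de x$ to $\mathrm d\alpha$.

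\begin{prop}\label{liminf}
Along a subsequence, there is a $\tau$-profile $h$ with $\av{he^{is}}=0$ such that
\begin{equation*}
|E\triangle W_n(h)|=o(R),\qquad\liminf_{R\to+\infty}R\big(\PP(E)-\PP(B)\big)\ge-\EE(h).
\end{equation*}
\end{prop}

\begin{proof}
We may assume that $X\to X_\infty$. Fix $t\in(0,1)$ and let $k$ be an integer with $|k\beta_n-t|\le\beta_n$. Since $1/R=\beta_n(1-\tau_R/R)$, formula \eqref{Theta} gives, uniformly for bounded heights,
\begin{equation}\label{shear}
\Theta_k(y,y')=\beta_n\Big(k-t\Big(\tau+\kappa\frac{y+y'}2\Big)+o(1)\Big).
\end{equation}

\medskip\noindent\emph{Claim 1: the sequence $\chi_R$ is precompact in $L^1_{\rm loc}$.}

For $r>0$, the $L^1$ distance between $\one_F(y,\alpha)$ and $\one_F(y-r,\alpha+a\beta_n)$ equals $2\omega(a,r)+2\pi r$. By Lemma~\ref{short}, $\omega\to0$ uniformly near each point of the positive vertical axis. Every sufficiently small shift is the difference of two shifts near such a point. Hence small shifts in $(x,y)$ change $\chi_R$ little in $L^1$, uniformly for large $R$. Given $\eta>0$, a fixed mollification therefore approximates $\chi_R$ within $\eta$ in $L^1$, for large $R$, by a function that is $C_\eta$-Lipschitz in $(x,y)$.

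To handle the variable $s$, we use
\begin{equation*}
\delta(y,y,k\beta_n)\le\delta(y,y-r,\Theta_k)+\delta(y-r,y,k\beta_n-\Theta_k),\qquad\Theta_k=\Theta_k(y,y-r).
\end{equation*}
We integrate over $|y|<K$ and average over $0<r<\sqrt t$. The first term is controlled by \eqref{long1}. By \eqref{shear}, the second compares $\chi_R$ with its image under a measure-preserving map that moves $(x,y)$ by at most $C_K\sqrt t$. Thus
\begin{equation*}
\limsup_{R\to+\infty}\int_{-K}^K\delta(y,y,k\beta_n)\de y\le Ct^{3/2}+2\eta+C_{\eta,K}\sqrt t .
\end{equation*}
The integral is half the $L^1$ distance, over $|y|<K$, between $\one_F$ and its rotation by $k\beta_n$. A shift of $s$ by $t$ changes $\lfloor s/\beta_n\rfloor$ by one of two admissible values of $k$. It follows that, locally,
\begin{equation*}
\lim_{t\to0}\limsup_{R\to+\infty}\|\chi_R(\cdot+t,\cdot,\cdot)-\chi_R\|_{L^1}=0.
\end{equation*}
By the reverse Fatou lemma, for large $R$ the function $\chi_R$ is arbitrarily close in $L^1_{\rm loc}$ to a fixed mollification of itself in all three variables. This proves the claim.

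\medskip
We pass to a subsequence converging to a characteristic function $\chi$. It is $1$-periodic in $x$, because $\chi_R(s,x+1,y)=\chi_R(s+\beta_n,x,y)$. By Lemma~\ref{short} and the continuity of translations, for every $(a,r)\in\overline\Omega$ we have
\begin{equation*}
\chi(s,x,y)\le\chi(s,x+a,y-r)\qquad\text{almost everywhere}.
\end{equation*}
Taking $a=0$ and using the bound on $M$, we get $\chi=\one_{\{y<h(s,x)\}}$ with $h\in L^2(\T)$. Taking $r=\sqrt{2|a|-a^2}$, we see that a version of $h$ satisfies \eqref{modulus}. Moreover, \eqref{tail} and \eqref{lowmodes} give
\begin{equation}\label{Mlimit}
M\to\pi\av{h^2},\qquad\av h=\av{he^{is}}=0.
\end{equation}

\medskip\noindent\emph{Claim 2: $g\in L^2(\T)$ and $\pi\av{g^2}\le X_\infty$.}

For $\lambda>0$, consider the volume-preserving maps
\begin{equation*}
\Phi_t^{\pm,\lambda}(s,x,y)=\big(s\pm t,\ x\mp t(\tau+\kappa y-\kappa\lambda t/2),\ y-\lambda t\big).
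\end{equation*}
We pass to the limit in \eqref{long1}, first for bounded heights, using \eqref{shear} and the strong convergence of $\chi_R$. After the substitution $y'=y-\lambda t$, we obtain
\begin{equation*}
\sum_\pm\int_0^{+\infty}\frac1t\int_{\T\times\R}\big(\chi-\chi\circ\Phi_t^{\pm,\lambda}\big)_+\de\lambda\le X_\infty .
\end{equation*}
We test this against smooth compactly supported functions $\zeta_\pm(s,x,y,\lambda)$ with values in $[0,1]$, and we let $t\to0$. This gives
\begin{equation*}
\sum_\pm\int_0^{+\infty}\int_{\T\times\R}\chi\,\big[\pm\partial_s\mp(\tau+\kappa y)\partial_x-\lambda\partial_y\big]\zeta_\pm\de\lambda\le X_\infty .
\end{equation*}
Choose $\zeta_\pm=\Gamma(\pm\psi(s,x)-\lambda)\,\xi(y)$. Here $\psi$ is smooth, $\xi$ is a cutoff, and $\Gamma$ is a smooth step that vanishes on $(-\infty,-\eta]$ and satisfies $\Gamma(r)+\Gamma(-r)=1$. Then
\begin{equation*}
\sum_\pm\pm\int_0^{+\infty}\Gamma(\pm\psi-\lambda)\de\lambda=\psi,\qquad\lim_{\eta\to0}\sum_\pm\int_0^{+\infty}\lambda\,\Gamma(\pm\psi-\lambda)\de\lambda=\frac{\psi^2}2 .
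\end{equation*}
In the terms containing $\partial_s\psi$ and $\partial_x\psi$ we may replace $\chi$ by $\chi-\one_{\{y<0\}}$. In the remaining term we use $\int\chi\xi'\de y=\xi(h)$. Letting $\eta\to0$ and then $\xi\to1$, we arrive at
\begin{equation*}
\int_\T\Big(h\,\partial_s\psi-\Big(\tau h+\frac{\kappa h^2}2\Big)\partial_x\psi-\frac{\psi^2}2\Big)\de s\de x\le X_\infty .
\end{equation*}
The claim follows by duality.

\medskip
It remains to check that $h$ is continuous. Its mean in $x$ has a derivative in $L^2$, so $h$ is bounded by \eqref{modulus}. By the definition of $g$, the $s$-derivative of a mollification of $h$ in $x$ is dominated by an $L^2$ function of $s$. These mollifications are therefore continuous, and they converge uniformly by \eqref{modulus}. So $h$ has a continuous version, which is a $\tau$-profile.

By uniform continuity, the unfolding of $W_n(h)$ also converges to $\chi$. Together with the bounds on $M$ and $v$, this gives $|E\triangle W_n(h)|=o(R)$. The lower bound follows from \eqref{lower}, \eqref{Mlimit} and Claim~2.
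\end{proof}

We proceed with the matching construction.

\begin{prop}\label{limsup}
For every $\tau$-profile $h$,
\begin{equation*}
\limsup_{R\to+\infty}R\Big(\inf_{|E|=|B|}\PP(E)-\PP(B)\Big)\le-\EE(h).
\end{equation*}
\end{prop}

\begin{proof}
We may assume that $h$ is smooth, by mollification if $\kappa=0$ and by Lemma~\ref{burgers} if $\kappa=1$. After multiplying $h$ by a constant close to $1$, we may also assume that \eqref{modulus} holds with a factor $1-\eta$ on the right-hand side, for some $\eta>0$. Let
\begin{equation*}
F=\{y<f(\alpha)\},\qquad f(\alpha)=h(\alpha,\alpha/\beta_n)+c_R,
\end{equation*}
where $c_R$ is chosen so that $|F|=|B|$. Since $\av h=0$, we have $c_R\to0$ and $M\to\pi\av{h^2}$.

Consider a descending exit from $(y,\alpha)$ to $(y',\alpha\pm\theta)$, so that
\begin{equation}\label{exit}
f(\alpha\pm\theta)\le y'<y<f(\alpha).
\end{equation}
Put $\Delta=y-y'$ and $a=1-\sqrt{1-\Delta^2}$. By \eqref{theta}, $\theta/\beta_n=1-a+O(1/R)$. Since $\sqrt{2a-a^2}=\Delta$, we get
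\begin{equation*}
\Delta\le f(\alpha)-f(\alpha\pm\theta)\le(1-\eta)\Delta+O(1/R).
\end{equation*}
Hence $\Delta=O(1/R)$ and $y=f(\alpha)+O(1/R)$. A second use of \eqref{theta} gives
\begin{equation*}
\frac\theta{\beta_n}=1-\frac{\tau+\kappa h+o(1)}R,\qquad f(\alpha\pm\theta)=f(\alpha)\pm\frac{g+o(1)}R,
\end{equation*}
with $h$ and $g$ evaluated at $(\alpha,\alpha/\beta_n)$. For fixed $\alpha$ and sign, the pairs $(y,y')$ in \eqref{exit} thus lie in a triangle of area $((\mp g)_+^2+o(1))/(2R^2)$. On this triangle, $R/\sin\theta=(1+o(1))R^2$. Therefore
\begin{equation*}
X\le\frac12\int_0^{2\pi}g(\alpha,\alpha/\beta_n)^2\de\alpha+o(1)=\pi\av{g^2}+o(1),
\end{equation*}
and we conclude by Lemma~\ref{calibration}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\tau_R\to\tau$, and let $E_R$ attain the infimum up to $o(1/R)$. Since $B$ is a competitor, Lemma~\ref{confine} applies. By Propositions~\ref{liminf} and~\ref{limsup}, every subsequence has a further subsequence, and an associated profile $h$, for which
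\begin{equation*}
-\EE(h)\le\liminf R\big(\PP(E_R)-\PP(B)\big)\le\limsup R\big(\PP(E_R)-\PP(B)\big)\le-\Lambda_\kappa(\tau).
\end{equation*}
So $h$ attains $\Lambda_\kappa(\tau)$, which is finite, and the statement on the shape of $E_R$ holds. We also see that $R(\PP(B)-\inf\PP)\to\Lambda_\kappa(\tau)$ whenever $\tau_R\to\tau$. Every point of $I$ equals $\tau_R$ for arbitrarily large $R$, so a diagonal argument shows that $\Lambda_\kappa$ is continuous. Now \eqref{expansion} follows from the compactness of $I$.
\end{proof}

\section{Cogwheels on the sphere and in the plane}\label{sec:cogs}

We now turn to the limit problem. For a profile $h$, let $\bar h(s)$ and $\bar g(s)$ be the means of $h$ and $g$ in $x$, and set
\begin{equation*}
P=\av{(h-\bar h)^2},\qquad G=\av{(g-\bar g)^2}.
\end{equation*}
Since $\bar g=\bar h'$ and $\bar h$ has mean zero, Wirtinger's inequality gives
\begin{equation}\label{split}
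\EE(h)=\av{\bar h^2}-\av{(\bar h')^2}+P-G\le P-G,
\end{equation}
with equality only if $\bar h$ is a linear combination of $\cos s$ and $\sin s$.

On the sphere, the size of the teeth is decided by the constraint \eqref{modulus}.

\begin{lemma}\label{arch}
Let $f\colon\R/\Z\to\R$ have mean zero and satisfy \eqref{modulus}. Then $\int_0^1f^2\de x\le5/48$, with equality if and only if $f$ is a translate of $h_*$.
\end{lemma}

\begin{proof}
On $[-1/4,1/4]$ the function $h_*$ is odd and increasing, and it is concave on $[0,1/4]$. Elsewhere it is obtained by reflections. So its increments over a length $a\le1/2$ are at most $2h_*(a/2)=\sqrt{2a-a^2}$. Thus $h_*$ satisfies \eqref{modulus}, and
\begin{equation*}
\int_0^1h_*^2\de x=4\int_0^{1/4}x(1-x)\de x=\frac5{48}.
\end{equation*}

Let $\varphi(t)=1-\sqrt{1-t^2}$. By \eqref{modulus}, two points at which $f$ differs by $t$ are at distance at least $\varphi(t)$. Adding a constant does not decrease $\int f^2$, so we may replace the condition of zero mean by $\max f=-\min f=m$. Then $m\le\sqrt3/4$. A maximum point and a minimum point divide the circle into two arcs. For $0<y<m$, each arc contains an open interval on which $|f|<y$ and whose endpoints have the values $-y$ and $y$. Hence
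\begin{equation}\label{distribution}
|\{|f|\ge y\}|\le1-2\varphi(2y)=|\{|h_*|\ge y\}|,
\end{equation}
which proves the inequality.

Suppose that equality holds. Then the added constant is zero and $m=\sqrt3/4$, so the two extreme points are at distance $1/2$. We place the minimum at $-1/4$ and the maximum at $1/4$. For almost every $y$ there is equality in \eqref{distribution}. For such $y$, the open set $\{|f|<y\}\cap(-1/4,1/4)$ is a single interval $(a(y),b(y))$, with
\begin{equation*}
f(a(y))=-y,\qquad f(b(y))=y,\qquad b(y)-a(y)=\varphi(2y).
\end{equation*}
For two such levels we have $b(y')-a(y)\ge\varphi(y+y')$, that is,
\begin{equation*}
b(y')-b(y)\ge\varphi(y+y')-\varphi(2y).
\end{equation*}
Exchanging $y$ and $y'$, we see that the increments of $b(y)-\varphi(2y)/2$ are $O(|y-y'|^2)$. This function is therefore constant, and letting $y\to m$ shows that the constant is $0$. Thus $b(y)=-a(y)=\varphi(2y)/2$, which means that $f=h_*$ on $[-1/4,1/4]$. The other arc is treated in the same way.
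\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere}]
We have $p^*(d)=1-\inf\PP/(2\pi R^2)$ with $R=1/d$, so the expansion follows from \eqref{expansion} and \eqref{round}. By \eqref{split} and Lemma~\ref{arch}, $\Lambda_0(\tau)\le5/48$. For $\tau=0$, the profile $h(s,x)=h_*(x)$ has $g=0$ and attains this value.

Conversely, suppose that $\Lambda_0(\tau)=5/48$, and let $h$ be an optimal profile. Then $G=0$, and $h(s,\cdot)-\bar h(s)$ is a translate of $h_*$ for every $s$. Since $G=0$ means $(\partial_s-\tau\partial_x)(h-\bar h)=0$, we get
\begin{equation*}
h(s,x)=\bar h(s)+h_*(x+\tau s+x_0).
\end{equation*}
Periodicity in $s$ forces $2\pi\tau\in\Z$, so $\tau=0$. If in addition $\av{he^{is}}=0$, then equality in \eqref{split} gives $\bar h=0$. A rotation about the centre of $B$ removes $x_0$. The statement on $L_n$ now follows from Theorem~\ref{main}, applied along arbitrary subsequences.
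\end{proof}

\begin{proof}[Proof of Corollary~\ref{bell}]
Antipodal lawns have area $2\pi$, so the upper bound follows from Theorem~\ref{sphere}. For the lower bound, let $d=2\pi/n$ with $n$ odd, and apply the construction of Proposition~\ref{limsup} to $h_*$. The smooth profiles used there satisfy $h(x+1/2)=-h(x)$. Therefore $c_R=0$ and $f(\alpha+\pi)=-f(\alpha)$, so the resulting lawns are antipodal.
\end{proof}

In the plane, the size of the teeth is also limited by the Burgers term.

\begin{proof}[Proof of Theorem~\ref{plane}]
We have $p^*(d)=1-\inf\PP/(\pi R^2)$ with $R=1/(\sqrt\pi d)$, so the expansions follow from \eqref{expansion} and \eqref{round}. By \eqref{split} and Proposition~\ref{interpolation}, a profile with period $1/k$ in $x$ satisfies
\begin{equation}\label{periodbound}
\EE(h)\le P-\frac{32k^2}9P^2\le\frac9{128k^2}.
\end{equation}
The case $k=1$ is the upper bound in \eqref{planebounds}.

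For the lower bound we take $h=u-\tau$, where $u=u(x)$ has mean $\tau$. Then
\begin{equation*}
\EE(h)=\int_0^1\big(u^2-(uu')^2\big)\de x-\tau^2 .
\end{equation*}
Since we may replace $u$ by $-u$, we assume $\tau\ge0$. For $0\le b\le0.13$, let
\begin{equation*}
a_\pm=\tfrac12\pm b,\qquad t_\pm=1\mp\tfrac34b .
\end{equation*}
We split the circle into two intervals of lengths $a_\pm$ and centres $x_\pm$, and on them we take the half-ellipses
\begin{equation*}
u(x)=\pm t_\pm\sqrt{a_\pm^2/4-(x-x_\pm)^2}.
\end{equation*}
The function $u|u|$ has Lipschitz constant $\max t_\pm^2a_\pm\le3/4$. Since $|p-q|^2\le2\big|p|p|-q|q|\big|$ for real $p,q$, we get $|u(x+a)-u(x)|^2\le3a/2\le2a-a^2$ for $a\le1/2$. So \eqref{modulus} holds. The mean of $u$ is
\begin{equation*}
\frac\pi8\big(t_+a_+^2-t_-a_-^2\big)=\frac{13\pi}{64}\,b\Big(1-\frac{12}{13}b^2\Big).
\end{equation*}
This exceeds $1/(4\pi)$ at $b=0.13$, so we can choose $b$ to make it equal to $\tau$. Then
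\begin{equation*}
\begin{split}
\EE(h)+\tau^2&=\frac1{12}\sum_\pm a_\pm^3\big(1-(t_\pm^2-1)^2\big)
=\frac1{48}+\frac{b^2}4-\frac{3b^2}{64}\Big(1+\frac{489}{64}b^2-\frac{69}{16}b^4\Big)\\
&\ge\frac1{48}+\frac{13}{64}b^2\big(1-1.77b^2\big)\ge\frac1{48}+\frac{13}{64}b^2\Big(1-\frac{12}{13}b^2\Big)^2=\frac1{48}+\frac{64}{13\pi^2}\tau^2 .
\end{split}
\end{equation*}
For $|\tau|\le1/(4\pi)$, the resulting lower bound exceeds $0.01765$, while $9/512<0.01758$. This proves \eqref{planebounds}.

Finally, \eqref{periodbound} shows that a profile with period $1/k$, where $k\ge2$, has $\EE(h)\le9/512$ and is not optimal. This includes the profiles that do not depend on $x$.
\end{proof}

\section{Appendix}

Here $\kappa=1$. For a $\tau$-profile $h$ we write $u=\tau+h$, so that $\partial_su-\partial_x(u^2/2)=g$, and we set
\begin{equation*}
w^z=u(s,x+z)-u(s,x),\qquad g^z=g(s,x+z)-g(s,x),
\end{equation*}
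\begin{equation*}
N(z)=\av{|w^z|^3},\qquad\gamma(z)=\av{|g^z|^2}^{1/2}.
\end{equation*}
The identity below is the modified K\'arm\'an--Howarth--Monin identity of Goldman, Josien and Otto~\cite{GJO15}, which builds on work of Golse and Perthame~\cite{GP13}. We include its short proof.

\begin{lemma}\label{burgers}
For every $\tau$-profile,
\begin{equation}\label{KHM}
N'(z)=-6\av{|w^z|\,g^z}.
\end{equation}
Moreover, there are smooth $\tau$-profiles $h_j$ with $\EE(h_j)\to\EE(h)$.
\end{lemma}

\begin{proof}
Suppose first that $u$ is smooth in $x$ and $\partial_su\in L^2$. With $w=w^z$, we have
\begin{equation*}
\partial_sw-u\,\partial_xw-w\,\partial_zw=g^z,\qquad\partial_xu=\partial_zw-\partial_xw .
\end{equation*}
We multiply the first equation by $|w|$ and take means. The first term gives $0$. After an integration by parts, the second gives $\frac12\av{|w|w\,\partial_zw}$. The left-hand side thus becomes $-\frac12\av{|w|w\,\partial_zw}=-N'/6$.

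In general, let the subscript $\eta$ denote mollification in $x$ at scale $\eta$. Then
\begin{equation*}
\partial_su_\eta-u_\eta\partial_xu_\eta=g_\eta+r_\eta,\qquad r_\eta=\tfrac12\partial_x\big((u^2)_\eta-u_\eta^2\big).
\end{equation*}
The commutator $r_\eta$ does not change when a constant is subtracted from $u$. Hence
\begin{equation*}
|r_\eta|\le C\eta^{-2}\int_{-\eta}^\eta|w^z|^2\de z .
\end{equation*}
By \eqref{modulus}, $r_\eta$ is bounded. It tends to $0$ as a distribution, and so weakly in $L^2$. Since $u_\eta\to u$ uniformly, the integrated form of \eqref{KHM} passes to the limit.

It follows that $|N'|\le6\gamma N^{1/3}$. Since $\gamma(z)\to0$ as $z\to0$, we get $N(z)=o(|z|^{3/2})$. Using \eqref{modulus} once more,
\begin{equation*}
\av{r_\eta^2}\le C\eta^{-2}\sup_{|z|\le\eta}\av{|w^z|^4}\le C\eta^{-3/2}\sup_{|z|\le\eta}N(z)\to0 .
\end{equation*}
Thus $\EE(h_\eta)\to\EE(h)$. Each $h_\eta$ is bounded and belongs to $H^1(\T)$, so a further mollification in $s$ changes $\EE$ arbitrarily little. Both mollifications preserve \eqref{modulus} and the mean.
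\end{proof}

\begin{prop}\label{interpolation}
If a $\tau$-profile has period $1/k$ in $x$, then
\begin{equation*}
P^2\le\frac9{32k^2}\,G .
\end{equation*}
\end{prop}

\begin{proof}
Let $\ell=1/(2k)$. Averaging over a period and using the symmetry $z\mapsto-z$, we have
\begin{equation*}
\int_0^\ell\av{|w^z|^2}\de z=2\ell P,\qquad\int_0^\ell\gamma^2\de z=2\ell G .
\end{equation*}
Set $Y=N^{2/3}$ and define $q(z)\in[0,1]$ by $\av{|w^z|^2}=qY$, with $q=0$ where $Y=0$. By the Cauchy--Schwarz inequality, $\av{|w^z|}\ge q^2\sqrt Y$. So the variance of $|w^z|$ is at most $(q-q^4)Y$. Since $\av{g^z}=0$, identity \eqref{KHM} shows that $Y$ is Lipschitz, with
\begin{equation*}
|Y'|\le4\gamma\sqrt{q-q^4}.
\end{equation*}
Let $Q(z)=\int_z^\ell q$. As $Y(0)=0$, an integration by parts gives
\begin{equation*}
2\ell P=\int_0^\ell Y'Q\de z\le4\sqrt{2\ell G}\,\Big(\int_0^\ell(q-q^4)Q^2\de z\Big)^{1/2}.
\end{equation*}
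With $Z=Q(0)^3$, we have $\int_0^\ell qQ^2=Z/3$. By H\"older's inequality,
\begin{equation*}
\int_0^\ell q^4Q^2\de z\ge\ell^{-3}\Big(\int_0^\ell qQ^{1/2}\de z\Big)^4=\frac{16Z^2}{81\ell^3}.
\end{equation*}
Since $Z/3-16Z^2/(81\ell^3)\le9\ell^3/64$, we conclude that $P^2\le\frac98\ell^2G$.
\end{proof}

\end{document}
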